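\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,framed,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cube}{\{0,1\}^n}
\newcommand{\search}{\mathsf{search}}
\newcommand{\poly}{\mathrm{poly}}

\title{Adaptive Boolean Monotonicity Testing in\\ Influence-over-Distance Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chakrabarty and Seshadhri (ITCS 2019) showed that monotonicity of a function $f:\cube\to\{0,1\}$ of total influence at most $I$ can be tested with $I\cdot\poly(\log n)/\eps^4$ adaptive queries, where $\eps$ is the proximity parameter. We determine the complexity of this problem up to logarithmic factors. Let $Q=(I+1)/\eps$. We give a tester that makes $O(Q\log^2Q)$ queries, however large $n$ is. One-sided error costs an additive $O(\log n)$, and this term is necessary. We also show that $\Omega(Q/\log Q)$ queries are needed for all $1\le I\le\sqrt n$ and all sufficiently small $\eps\ge2^{-n}$.
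\end{abstract}

\section{Introduction}\label{sec:intro}

Order the hypercube $\cube$ coordinate by coordinate, and denote this order by $\prec$. A function $f:\cube\to\{0,1\}$ is monotone if $x\prec y$ implies $f(x)\le f(y)$. Its distance to monotonicity, $\eps_f$, is the smallest fraction of its values that must be changed to make it monotone, and $f$ is $\eps$-far if $\eps_f>\eps$. A monotonicity tester receives $\eps\in(0,1/2]$ and an oracle for $f$. It must accept monotone functions and reject $\eps$-far ones, each with probability at least $2/3$. It is one-sided if it never rejects a monotone function, and adaptive if its queries may depend on earlier answers.

Sampling random edges gives an $O(n/\eps)$ tester~\cite{GGLRS00,DGLRRS99}. Directed isoperimetry led to sublinear testers~\cite{CS16,CST14}, culminating in the non-adaptive $\widetilde O(\sqrt n/\eps^2)$ tester of Khot, Minzer and Safra~\cite{KMS15} (henceforth KMS). For constant $\eps$ this is nearly optimal among non-adaptive testers~\cite{FLNRRS02,CDST15,CWX17}. The adaptive lower bound rose from $\widetilde\Omega(n^{1/4})$~\cite{BB16} to $\widetilde\Omega(n^{1/3})$~\cite{CWX17}. Chen, Chen, Cui, Pires and Stockwell~\cite{CCCPS25} recently raised it to $\Omega(n^{1/2-c})$ for every $c>0$, at a constant $\eps$ depending on $c$.

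To do much better than $\sqrt n$, one must therefore use some feature of the input. Let $\bI(f)=\sum_i\Pr_x[f(x)\ne f(x^i)]$ be the total influence of $f$, where $x^i$ is $x$ with bit $i$ flipped. Chakrabarty and Seshadhri~\cite{CS19} gave a one-sided adaptive tester with $O(I\cdot\poly(\log n)/\eps^4)$ queries for functions with $\bI(f)\le I$. Outside a corner case, their proof gives $\eps^{-2}$ in place of $\eps^{-4}$.

\noindent
Two questions remain. What is the right dependence on $I$ and $\eps$? And does the dimension need to appear at all?

\subsection{Results}

We answer both questions. A tester for a class of functions has to be correct only on the members of that class.

\begin{theorem}\label{thm:upper}
Let $Q=(I+1)/\eps$. The class of functions with total influence at most $I$ has an adaptive two-sided monotonicity tester with $O(Q\log^2Q)$ queries. It has an adaptive one-sided tester with $O(Q\log^2Q+\log n)$ queries.
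\end{theorem}

The dependence on $1/\eps$ is thus nearly linear, and the factor $\poly(\log n)$ disappears from the leading term. For constant $I$, the two-sided tester makes $\widetilde O(1/\eps)$ queries in every dimension. Both terms of the one-sided bound are needed.

\begin{theorem}\label{thm:lower}
There is a constant $\eps_0>0$ such that the following holds for $1\le I\le\sqrt n$ and $2^{-n}\le\eps\le\eps_0$. Every tester for the class of functions with total influence at most $I$, even an adaptive two-sided one, makes $\Omega(Q/\log Q)$ queries, where $Q=(I+1)/\eps$. If $I\ge2$, every one-sided tester also makes $\Omega(\log n)$ queries.
\end{theorem}

Nothing new happens beyond $I=\sqrt n$. When $\bI(f)>6\sqrt n$, a sample of $O(\sqrt n)$ edges exposes a violation~\cite[Theorem 9.1]{KMS15}, so $I$ may be replaced by $\min(I,\sqrt n)$ in Theorem~\ref{thm:upper}. A factor $O(\log^3Q)$ separates our upper and lower bounds, and we do not know whether the two-sided complexity is exactly $\Theta(Q)$.

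\section{Preliminaries}\label{sec:prelims}

Points are uniform in $\cube$ unless stated otherwise, and $\|\cdot\|$ is the $L^2$ norm. We write $x^{i\to b}$ for $x$ with bit $i$ set to $b$, and $\partial_ih(x)=h(x^{i\to1})-h(x^{i\to0})$. An edge in direction $i$ is violating if $\partial_if=-1$ on it. Let $t^-=\max(-t,0)$. For a vector field $J:\cube\to\mathbb R^n$, let $|J(x)|$ be the Euclidean length and $\|J\|^2=\E|J(x)|^2$.

For $0<a\le1/2$, we write $y\sim_ax$ if $y$ is obtained by flipping each bit of $x$ independently with probability $a$. Put $T_ah(x)=\E_{y\sim_ax}h(y)$. This operator is a self-adjoint contraction, with eigenvalue $(1-2a)^{|S|}$ on the character of $S$. Performing the flips one at a time, and then applying Jensen's inequality, gives
\begin{equation}\label{eq:ns}
\Pr_{x,\,y\sim_ax}[f(x)\ne f(y)]\le a\,\bI(f),\qquad \|f-T_af\|^2\le a\,\bI(f).
\end{equation}
Fix $x$, let $y\sim_ax$, and let $\xi_i=y_i-\E y_i=(y_i-x_i)-a(1-2x_i)$. The $\xi_i$ are independent, with mean $0$ and variance $a(1-a)$. For every real function $h$,
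\begin{equation}\label{eq:grad}
\partial_iT_ah=(1-2a)\,T_a\partial_ih,\qquad a(1-a)\,T_a\partial_ih(x)=\E_y\big[(h(y)-h(x))\,\xi_i\big].
\end{equation}
If $h$ takes values in $[0,1]$, then \eqref{eq:grad} and Bessel's inequality give, at every $x$,
\begin{equation}\label{eq:bessel}
\sum_i\big(\partial_iT_ah(x)\big)^2\le\frac1{4a(1-a)}\le\frac1a.
\end{equation}

We do not use the directed Talagrand inequality of KMS. Our isoperimetric input is the directed Poincar\'e inequality of Fei and Ferreira Pinto Jr., whose continuous version is in~\cite{Fer24}.

\begin{lemma}[{\cite[Theorem 1.10 and Corollary 5.3]{FF25}}, with a weaker constant]\label{lem:poincare}
For every $h:\cube\to\mathbb R$ there is a monotone $h':\cube\to\mathbb R$ with $\|h-h'\|^2\le\sum_i\|(\partial_ih)^-\|^2$.
\end{lemma}

We also need a standard fact about electrical networks. Let $c(v,w)\ge0$ be symmetric weights on a finite set, with loops allowed, that form a connected graph. Put $c(v)=\sum_wc(v,w)$. The associated walk moves from $v$ to $w$ with probability $c(v,w)/c(v)$. The energy of a function $\phi$ is $\cE(\phi)=\frac12\sum_{v,w}c(v,w)(\phi(v)-\phi(w))^2$.

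\begin{lemma}[{see \cite[Chapter 2]{LP16}}]\label{lem:hit}
Let $*$ be a vertex and $\mathcal A$ a nonempty set not containing it. Let $\cE_{\min}$ be the least energy of a $[0,1]$-valued function that is $0$ at $*$ and $1$ on $\mathcal A$. The walk from $*$ hits $\mathcal A$ in expected time at most $\sum_vc(v)/\cE_{\min}$.
\end{lemma}

Indeed, an excursion from $*$ has expected length $\sum_vc(v)/c(*)$. By Dirichlet's principle it visits $\mathcal A$ with probability $\cE_{\min}/c(*)$. The bound follows from Wald's identity.

\paragraph{Idea.} The tester of~\cite{CS19}, like the bisection algorithm of Belovs and Blais~\cite{BB16}, finds an influential edge by binary search, inspects it, and starts afresh. This can cost $1/\eps$ twice: influential edges may be hard to find, and few of them may be violating. We keep the edge and move on from it, by running binary search backwards. We grow a random walk around the edge, doubling its length until its two ends have the same value. The newly added half then has ends of different values, and ordinary binary search in it finds another influential edge.

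This move is reversible, so it defines an electrical network. The total weight of the network is $O(I+1)$. Our main task is to show that the effective conductance between the starting state and the violations is $\widetilde\Omega(\eps)$. We do so by turning a potential of low energy into a nearly monotone function close to $f$.

To remove the dimension, we stop each search after $O(\log Q)$ rounds. What remains is a pair of points, usually far more than one edge apart. It turns out to be enough to recognize the pairs between which $f$ looks like an anti-dictator, and this can be done without finding the responsible variable.

\section{Tester}\label{sec:tester}

The tester has a single parameter $Q$, which we may assume exceeds a large absolute constant. Let $N=2^K$ be the least power of two with $N\ge Q^{12}$, and let $p=1/(2N)$. Thus $K=\Theta(\log Q)$.

A \emph{path} is a sequence $X_0,\dots,X_N$ with $X_0$ uniform and $X_j\sim_pX_{j-1}$. It is a stationary, reversible Markov chain. The dyadic subintervals of $[0,N]$ form a binary tree, whose leaves $[j-1,j]$ we call \emph{steps}. The \emph{pair} of such a step is the set $\{X_{j-1},X_j\}$. An interval $[s,t]$ is \emph{split} if $f(X_s)\ne f(X_t)$. A split dyadic interval $W$ that is not a step has exactly one split half, and $f$ changes in the same direction across that half as across $W$. Passing repeatedly to the split half ends in a split step, denoted $\search(W)$.

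\begin{definition}\label{def:mate}
Start at a split step, and climb the tree for as long as the parent is split. Let $W$ be the interval reached. If $W=[0,N]$, the \emph{mate} of the step is a special symbol $*$. Otherwise the sibling $W'$ of $W$ is split, and the mate is $\search(W')$.
\end{definition}

The step we started from is $\search(W)$. Hence mating is symmetric, and it has the following description.

\begin{observation}\label{obs:mate}
Two steps are mates exactly when they are $\search(W)$ and $\search(W')$ for split siblings $W,W'$. If $[0,N]$ is split, then $\search([0,N])$ is the only step with mate $*$; otherwise there is no such step. Finding a mate takes $O(K)$ queries.
\end{observation}

Two points $x,y$ span a subcube, whose free coordinates are those where they differ. Call $\{x,y\}$ a \emph{target} if, for some free $i$, the function $f$ agrees with $z\mapsto1-z_i$ on at least $99\%$ of the subcube. Call $\{x,y\}$ \emph{negative} if, for some free $i$, the average of $\partial_if$ over the subcube is less than $-1/2$. A monotone function has no negative pair. The first part of the next lemma is a variant of H\aa stad's noisy linearity test~\cite{Has01}.

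\begin{lemma}\label{lem:sign}
\begin{enumerate}[label=(\alph*),noitemsep]
\item There is a \emph{sign test}, with $O(\log(1/\delta))$ non-adaptive queries, that flags a target with probability at least $1-\delta$, and flags a pair that is not negative with probability at most $\delta$.
\item Given a negative pair, $O(\log n)$ queries find a violating edge with probability at least $0.9$.
\end{enumerate}
\end{lemma}
\begin{proof}
Identify the subcube with the cube on its free coordinates, and let $F=(-1)^f$ on it. The Fourier coefficient $\hat F(\{i\})$ is the average of $\partial_if$.

(a) Draw $z,z',z''$ uniformly, and draw $\mu$ with independent bits that equal $1$ with probability $1/4$. Then
\[
\E\big[F(z)F(z')\big(F(z\oplus z'\oplus\mu)-F(z'')\big)\big]=\sum_{S\ne\emptyset}2^{-|S|}\hat F(S)^3 .
\]
If the pair is not negative, each term is at least $-\hat F(S)^2/4$, so the sum is at least $-0.25$. For a target, some $\hat F(\{i\})\le-0.98$, so the sum is at most $-0.98^3/2+(1-0.98^2)/2<-0.45$. Flag the pair if the average of $O(\log(1/\delta))$ samples is below $-0.35$.

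(b) With probability $0.99$, a sample of $O(\log n)$ uniform points estimates all the $\hat F(\{i\})$ to within $1/8$. The coordinate with the lowest estimate then has $\hat F(\{i\})<-1/4$. So more than a quarter of the edges of the subcube in that direction are violating. Query $20$ of them at random.
\end{proof}

\begin{figure}[ht]
\begin{framed}
\noindent\textbf{Input:} An oracle for $f:\cube\to\{0,1\}$ and the parameter $Q$.
\begin{enumerate}[noitemsep]
\item Start in state $*$. Let $M=\lceil C_0QK\rceil$, for a large constant $C_0$.
\item Repeat $M$ times:
\begin{enumerate}[noitemsep]
\item If the state is $*$, draw a path. If $[0,N]$ is split, move to the pair of $\search([0,N])$. Otherwise stay at $*$.
\item If instead the state is a pair, order it at random as $(x,y)$ and pick $j\in[N]$ uniformly. Draw a path conditioned on $(X_{j-1},X_j)=(x,y)$. Move to the pair of the mate of $[j-1,j]$, or to $*$ if the mate is $*$.
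\item If the new state is a pair, run the sign test on it with $\delta=1/(100M)$. If it is flagged, go to Step 4.
\end{enumerate}
\item ACCEPT and halt.
\item \emph{Two-sided version:} REJECT.\\
\emph{One-sided version:} apply Lemma~\ref{lem:sign}(b) to the flagged pair. REJECT if a violating edge is found, and ACCEPT otherwise.
\end{enumerate}
\end{framed}
\caption{\small\textbf{A monotonicity tester by reversible binary search}}
\label{fig:alg}
\end{figure}

The tester is given in Figure~\ref{fig:alg}. Only the queried points of a path ever have to be generated. Theorem~\ref{thm:upper} is a consequence of the following statement.

\begin{theorem}\label{thm:main}
The two-sided version makes $O(Q\log^2Q)$ queries and accepts every monotone function with probability at least $0.99$. The one-sided version makes $O(\log n)$ further queries and accepts every monotone function. If $\eps_f>0$ and $(\bI(f)+1)/\eps_f\le Q$, both versions reject $f$ with probability at least $2/3$.
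\end{theorem}

For the rest of this section, write $I=\bI(f)$ and $\eps=\eps_f$, and assume $(I+1)/\eps\le Q$. In particular,
\begin{equation}\label{eq:params}
I\le\eps Q,\qquad 1/Q\le\eps,\qquad p\le Q^{-12}.
\end{equation}

\paragraph{The network.} The vertices are $*$ and all pairs $e=\{x,y\}$ with $f(x)\ne f(y)$. Draw a path. Let $c(e,e')$ be the expected number of steps with pair $e$ whose mate has pair $e'$. Let $c(e,*)=c(*,e)$ be the probability that some step with pair $e$ has mate $*$. Let $c(*,*)$ be the probability that $[0,N]$ is not split. By Observation~\ref{obs:mate}, these weights are symmetric. Every pair is adjacent to $*$, since a path may stay still in all steps but one.

\begin{lemma}\label{lem:network}
The moves in Steps 2(a) and 2(b) are those of the walk on this network, and $\sum_vc(v)\le1+I/2$.
\end{lemma}
\begin{proof}
We have $c(*)=1$, and Step 2(a) moves from $*$ to $v$ with probability $c(*,v)$. By stationarity, all steps have pair $e$ with the same probability, which is therefore $c(e)/N$. By reversibility, the two orders of $e$ are equally likely. So Step 2(b) moves from $e$ to $v$ with probability
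\[
\frac1N\sum_{j=1}^N\frac{\Pr[\text{step $[j-1,j]$ has pair $e$, and its mate leads to $v$}]}{c(e)/N}=\frac{c(e,v)}{c(e)}.
\]
Finally, $\sum_ec(e)=N\Pr[f(X_0)\ne f(X_1)]\le NpI=I/2$ by \eqref{eq:ns}.
\end{proof}

\paragraph{From energy to a function.} Fix a function $\phi$ on the vertices with $\phi(*)=0$. Define
\[
\beta(x,y)=\phi(\{x,y\})\,(f(y)-f(x)),\qquad B=\sum_{j=1}^N\beta(X_{j-1},X_j),
\]
where $\beta(x,y)=0$ if $f(x)=f(y)$. Note that $\beta(y,x)=-\beta(x,y)$. Norms of functions of two points refer to the distribution of $(X_0,X_1)$. The next proof uses the forward--backward martingale decomposition of Lyons and Zheng~\cite{LZ88}.

\begin{lemma}\label{lem:pathsum}
$\E B^2\le4(K+1)\,\cE(\phi)$.
\end{lemma}
\begin{proof}
For a split dyadic interval $W$, let $\phi_W$ be the value of $\phi$ at the pair of $\search(W)$. For a dyadic interval $[s,t]$ with midpoint $m$, put
\[
D_{[s,t]}=(f(X_m)-f(X_s))\,\big(\phi_{[s,m]}-\phi_{[m,t]}\big)
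\]
if both halves are split, and $D_{[s,t]}=0$ otherwise. Put $D_*=(f(X_N)-f(X_0))\,\phi_{[0,N]}$ if $[0,N]$ is split, and $D_*=0$ otherwise. The function $f$ changes in opposite directions across two mates. So Observation~\ref{obs:mate} gives
\begin{equation}\label{eq:decomp}
B=D_*+\sum_WD_W,\qquad \cE(\phi)=\E D_*^2+\sum_W\E D_W^2,
\end{equation}
where $W$ ranges over the dyadic intervals of length at least $2$.

Fix one length. List the corresponding variables $D_W$ from left to right as $D_1,\dots,D_r$. Let $Y_0,\dots,Y_r$ be the points of the path at the ends of these intervals. Each $D_i$ is the same function of its own segment of the path. This function changes sign when the segment is reversed, since the two searches are exchanged while $f(X_s)=f(X_t)$. Let $b(x)=\E[D_1\mid Y_0=x]$. By reversibility, $\E[D_1\mid Y_1=x]=-b(x)$. Now write
\[
2\sum_{i=1}^rD_i=\sum_{i=1}^r\big(D_i-b(Y_{i-1})\big)+\sum_{i=1}^r\big(D_i+b(Y_i)\big)+b(Y_0)-b(Y_r).
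\]
By the Markov property, the terms of the first sum on the right are martingale differences. The terms of the second are martingale differences in reversed time. Each of the two sums thus has norm at most $\sqrt r\,\|D_1\|$. Also $\|b\|\le\|D_1\|$. Hence $\|\sum_iD_i\|\le(\sqrt r+1)\|D_1\|$, and so $\E(\sum_iD_i)^2\le4\sum_i\E D_i^2$.

Apply Cauchy--Schwarz to the $K$ lengths together with $D_*$, and use \eqref{eq:decomp}.
\end{proof}

\begin{lemma}\label{lem:hodge}
There are functions $u$ and $\eta$ with $\beta(x,y)=u(y)-u(x)+\eta(x,y)$ for all $x,y$, and with $\|u\|^2+N\|\eta\|^2\le\E B^2$.
\end{lemma}
\begin{proof}
The function $x\mapsto\E_{y\sim_px}\beta(x,y)$ has mean zero, by antisymmetry. So it equals $T_pu-u$ for some $u$ of mean zero. Define $\eta$ by the identity in the statement. Then $\E[\eta(X_0,X_1)\mid X_0]=0$. Since $\eta$ is antisymmetric, also $\E[\eta(X_0,X_1)\mid X_1]=0$. The variables $\eta(X_{j-1},X_j)$ are therefore orthogonal to each other, to $u(X_0)$, and to $u(X_N)$. It follows that
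\[
\E B^2=\E\big(u(X_N)-u(X_0)\big)^2+N\|\eta\|^2 .
\]
On functions of mean zero, the eigenvalues of $T_p^N$ are at most $(1-1/N)^N\le1/2$. So the first term, which equals $2\|u\|^2-2\langle u,T_p^Nu\rangle$, is at least $\|u\|^2$.
\end{proof}

\paragraph{Only the targets matter.} The next lemma says that one cannot cancel the changes of $f$ across the targets while staying close to $f$. It is the step that removes the dimension.

\begin{lemma}\label{lem:robust}
Let $g:\cube\to[0,1]$, and suppose that for all $x,y$,
\[
g(y)-g(x)=\psi(x,y)\,(f(y)-f(x))+\eta(x,y),
\]
where $0\le\psi\le1$ and $\psi(x,y)=0$ whenever $\{x,y\}$ is a target. Then $\eps=O\big(\|f-g\|^2+N\|\eta\|^2\big)$.
\end{lemma}

We first show that a descent of $f$ in a prescribed direction usually produces a target. This plays the role of persistence in~\cite{KMS15} and of stickiness in~\cite{CS19}. Let $\nu_a(x)=\Pr_{y\sim_ax}[f(y)\ne f(x)]$, and let $\nu=\nu_p+\nu_{p/2}$. By \eqref{eq:ns}, $\E\nu\le2pI$.

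\begin{claim}\label{clm:sticky}
For every $x$ and $i$,
\[
\Pr_{y\sim_px}\big[(f(y)-f(x))(y_i-x_i)=-1\text{ and $\{x,y\}$ is not a target}\big]\le100p\,\big(\nu(x)+\nu(x^i)\big).
\]
\end{claim}
\begin{proof}
Condition on $y_i\ne x_i$, which has probability $p$. Then $y$ is a $p$-noisy copy of $x^i$, conditioned on bit $i$ not being flipped. That last event has probability at least $1/2$, so $f(y)\ne f(x^i)$ with probability at most $2\nu_p(x^i)$.

Let $z$ be uniform in the subcube spanned by $x$ and $y$, and put $d(y)=\Pr_z[f(z)\ne f(x^{i\to z_i})]$. Averaged over $y$, and given $z_i=b$, the point $z$ is a $(p/2)$-noisy copy of $x^{i\to b}$, conditioned on bit $i$ not being flipped. Hence $\E d(y)\le\nu_{p/2}(x)+\nu_{p/2}(x^i)$. By Markov's inequality, $d(y)>1/100$ with probability at most $100$ times this bound.

Suppose that $f(y)=f(x^i)$, that $d(y)\le1/100$, and that $(f(y)-f(x))(y_i-x_i)=-1$. Then $f(x^{i\to b})=1-b$ for both values of $b$, so $\{x,y\}$ is a target. A union bound finishes the proof.
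\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:robust}]
Let $a=Q^{-2}$, $G=T_aT_pg$, and $v_i=(\partial_iG)^-$. By \eqref{eq:ns} and \eqref{eq:params},
\[
\|f-G\|\le\|f-T_af\|+\|f-T_pf\|+\|f-g\|\le2\sqrt{\eps/Q}+\|f-g\|.
\]
Lemma~\ref{lem:poincare} gives a monotone $h'$ with $\|G-h'\|\le\|v\|$. Rounding $h'$ at $1/2$ yields a monotone Boolean function, so
\begin{equation}\label{eq:round}
\eps\le4\|f-h'\|^2=O\big(\eps/Q+\|f-g\|^2+\|v\|^2\big).
\end{equation}
It remains to bound $\|v\|$.

Let $J_i=T_av_i$. Then $J_i\ge0$, the function $J_i$ does not depend on $x_i$, and $\|J\|\le\|v\|$. By \eqref{eq:bessel}, $|v(x)|\le Q$ everywhere, and hence $|J(x)|\le Q$ everywhere. Let $x$ be uniform and $y\sim_px$. Put $\Lambda=\sum_iJ_i(x)\xi_i$ and $\Delta=f(y)-f(x)$. By \eqref{eq:grad} and the self-adjointness of $T_a$,
\[
\|v\|^2=-\sum_i\E[v_i\,\partial_iG]=-\frac{(1-2a)(1-2p)}{p(1-p)}\,\E\big[(g(y)-g(x))\Lambda\big].
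\]
The fraction lies in $(0,1/p]$, and $\E\Lambda^2\le p\|v\|^2$. Therefore
\begin{equation}\label{eq:vbound}
\|v\|^2\le-\frac1p\E[\psi\Delta\Lambda]+\sqrt{2N}\,\|\eta\|\,\|v\|.
\end{equation}

We claim that $-\E[\psi\Delta\Lambda]\le O(p\eps/Q)$. Let $H(x)=\{i:J_i(x)>Q^{-5}\}$, so that $\sum_{i\in H(x)}J_i(x)\le Q^5|J(x)|^2\le Q^7$. Write $\Lambda=\Lambda_1+\Lambda_2+\Lambda_3$, where
\[
\Lambda_1=\sum_{i\notin H(x)}J_i(x)\xi_i,\qquad
\Lambda_2=-p\sum_{i\in H(x)}J_i(x)(1-2x_i),\qquad
\Lambda_3=\sum_{i\in H(x)}J_i(x)(y_i-x_i).
\]
We bound the three parts using $\E|\Delta|\le pI$ and \eqref{eq:params}.

For the first part, $\E\xi_i^2\le p$ and $\E\xi_i^4\le p$. So $\E\Lambda_1^4\le3p^2Q^4+pQ^{-10}Q^2\le4pQ^{-8}$. Since $|\Lambda_1|\le Q^{-2}+Q^6\Lambda_1^4$, we get
\[
\E|\Delta\Lambda_1|\le pIQ^{-2}+4pQ^{-2}\le5p\eps/Q.
\]
For the second part, $|\Lambda_2|\le pQ^7$. So $\E|\Delta\Lambda_2|\le p^2Q^7I\le p\eps/Q$.

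For the third part, $-\psi\Delta\,(y_i-x_i)$ is at most the indicator of the event in Claim~\ref{clm:sticky}. Neither $J_i(x)$ nor the condition $i\in H(x)$ depends on $x_i$. Hence
\begin{align*}
-\E[\psi\Delta\Lambda_3]&\le100p\,\E\sum_{i\in H(x)}J_i(x)\big(\nu(x)+\nu(x^i)\big)\\
&=200p\,\E\Big[\nu(x)\sum_{i\in H(x)}J_i(x)\Big]\le400p^2Q^7I\le400p\eps/Q.
\end{align*}
This proves the claim.

Now \eqref{eq:vbound} gives $\|v\|^2\le2N\|\eta\|^2+O(\eps/Q)$. Substitute this in \eqref{eq:round}. As $Q$ exceeds a large constant, the terms $O(\eps/Q)$ total at most $\eps/2$, and the lemma follows.
\end{proof}

\noindent
We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each of the $M=O(Q\log Q)$ rounds makes $O(K+\log M)=O(\log Q)$ queries, and Step 4 runs at most once. This gives the query bounds. With probability at least $0.99$, no sign test errs: every tested target is flagged, and every flagged pair is negative. A monotone function has no negative pair and no violating edge, which gives the claims about acceptance.

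Now suppose $(I+1)/\eps\le Q$. Let $\mathcal A$ be the set of vertices that are targets. Let $\phi$ be any $[0,1]$-valued function on the vertices that is $0$ at $*$ and $1$ on $\mathcal A$. Take $u$ and $\eta$ from Lemma~\ref{lem:hodge}, and put $g_0=f-u$. Then
\[
g_0(y)-g_0(x)=\big(1-\phi(\{x,y\})\big)(f(y)-f(x))+\eta(x,y),
\]
where we read $\phi(\{x,y\})$ as $1$ if $f(x)=f(y)$. Let $g$ be $g_0$ truncated to $[0,1]$. Then $\|f-g\|\le\|u\|$, and truncation multiplies each difference $g_0(y)-g_0(x)$ by a number $\kappa(x,y)\in[0,1]$. So Lemma~\ref{lem:robust} applies to $g$, with $\psi=\kappa(1-\phi)$ and error term $\kappa\eta$. Together with Lemmas~\ref{lem:hodge} and~\ref{lem:pathsum}, it gives
\[
\eps=O\big(\|u\|^2+N\|\eta\|^2\big)=O(\E B^2)=O\big(K\,\cE(\phi)\big).
\]
In particular $\mathcal A$ is nonempty, since otherwise we could take $\phi$ to be zero on all vertices. Moreover, $\cE_{\min}=\Omega(\eps/K)$.

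By Lemmas~\ref{lem:hit} and~\ref{lem:network}, the walk reaches a target in expected time $O((I+1)K/\eps)=O(QK)$. For $C_0$ large enough, it does so within $M$ moves with probability at least $0.9$. If this happens and no sign test errs, the tester reaches Step 4 with a negative pair. By Lemma~\ref{lem:sign}(b), both versions reject with probability at least $1-0.1-0.01-0.1>2/3$.
\end{proof}

\begin{remark}\label{rem:nonadaptive}
{\rm Apply Lemma~\ref{lem:robust} with $g=f$, and with $\psi$ equal to $0$ on targets and $1$ elsewhere. It shows that $\{X_0,X_1\}$ is a target with probability $\Omega(\eps/N)$. Running the sign test on $O(NQ)$ independent such pairs is therefore a \emph{non-adaptive} two-sided tester with $O(Q^{13}\log Q)$ queries. As observed in~\cite{CS19}, the non-adaptive one-sided lower bound of~\cite{FLNRRS02} holds already at constant influence. So that separation depends on the error being one-sided.}
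\end{remark}

\section{Lower bounds}\label{sec:lower}

We prove Theorem~\ref{thm:lower}. From here on, $I$ and $\eps$ are the parameters of that theorem, and $|x|$ is the Hamming weight of $x$. We take $\eps_0$ small, which forces $n$ and $Q$ to be large.

First suppose $I\le64\ln(1/\eps)$. Then $Q/\log Q=O(1/\eps)$, and a bound of $\Omega(1/\eps)$ suffices. Let $d<n$ be the largest integer with $2^{-d}>\eps$. Consider the indicator of the subcube $x_1=0$, $(x_2,\dots,x_d)=w$, for a uniform string $w$. It has influence $d2^{1-d}\le1$. It is $\eps$-far, since it has $2^{n-d}$ disjoint violating edges. Any $q$ queries tell it apart from the zero function with probability at most $q2^{1-d}\le4q\eps$. This settles the case.

\paragraph{The construction.} Now suppose $I>64\ln(1/\eps)$. Let $m=4\lfloor I/16\rfloor$ and $\tau=3m/4$. Then $I/8\le m\le I/4\le\sqrt n/4$ and $e^{-m/8}\le\eps$.

We follow the Talagrand-type constructions of~\cite{BB16,CWX17}, with the random labels and global secret variable of~\cite{CCCPS25}. We replace each conjunction by a threshold and place the labels on its boundary layer, much as~\cite{PRW22} does with a single hidden set of variables. A cell then fixes zeros as well as ones.

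Let $\pi(x)$ be the probability that a uniform $m$-subset of $[n]$ contains exactly $\tau$ ones of $x$. Let $k=\lceil1/\pi(x_0)\rceil$, where $|x_0|=\lfloor n/2\rfloor$. Draw independent uniform $m$-subsets $A_1,\dots,A_k$ of $[n]$ and a uniform $s\in[n]$. Say that $A_i$ is \emph{active} at $x$ if it contains at least $\tau$ ones of $x$. The point $x$ lies in the \emph{cell} $(i,x|_{A_i})$ if $A_i$ is the only active set and contains exactly $\tau$ ones of $x$. Give each cell $(i,w)$ an independent uniform label $r_{i,w}\in\{0,1\}$. Define
\[
f(x)=\begin{cases}
0&\text{if no set is active at $x$},\\
r_{i,w}\oplus b_ix_s&\text{if $x$ lies in the cell $(i,w)$},\\
1&\text{otherwise.}
\end{cases}
\]
In the \emph{yes} distribution, all $b_i$ are $0$. In the \emph{no} distribution, the $b_i$ are independent bits, each equal to $1$ with probability $\alpha=32\eps/c_1$. Here $c_1\in(0,1)$ is an absolute constant, fixed in the next proof.

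\begin{lemma}\label{lem:instances}
Every function in either distribution has total influence at most $I$. Every yes function is monotone. A no function is $\eps$-far with probability at least $c_1/4$.
\end{lemma}
\begin{proof}
If $f(x)=1$, this value is forced by at most $2m$ bits of $x$: those of two active sets, those of one set with more than $\tau$ ones, or those of $A_i\cup\{s\}$ when $x$ lies in a cell of $A_i$. So $x$ lies on at most $2m$ influential edges, and $\bI(f)\le4m\le I$.

If $x$ lies in a cell and $x\prec y$, then $y$ lies in the same cell or falls in the last case of the definition. The last case is closed upwards. Hence yes functions are monotone.

For the distance, we need two estimates for points with $\big||x|-n/2\big|\le\sqrt n+1$. We have $\pi(x)=\binom{|x|}{\tau}\binom{n-|x|}{m-\tau}/\binom nm$. Raising $|x|$ by one multiplies this by $1+O(m/n)$. Since $m\le\sqrt n$, it follows that $\pi(x)=\Theta(1/k)$. Next, for $j\ge\tau$, the probability that a random set contains $j+1$ ones of $x$ is at most $\frac{m-\tau}{\tau}\cdot\frac{|x|}{n-|x|-m}\le\frac12$ times the probability that it contains $j$. So a random set is active with probability at most $2\pi(x)$. This is at most $1/2$ by Hoeffding's inequality, as $m$ is large.

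Let $Y_i$ be the fraction of points $x$ for which $x^{s\to0}$ and $x^{s\to1}$ lie in one cell of $A_i$. This event occurs if $A_i$ contains exactly $\tau$ ones of $x^{s\to0}$, $s\notin A_i$, and no other set is active at $x^{s\to1}$. For fixed $s$ and $x$ with $\big||x|-n/2\big|\le\sqrt n$, its probability is at least
\[
\tfrac12\,\pi(x^{s\to0})\,\big(1-2\pi(x^{s\to1})\big)^k=\Omega(1/k).
\]
At least $3/4$ of all points are in this range. So $Y=\sum_iY_i$ has $\E Y\ge c_1$ for an absolute constant $c_1$. Since $Y\le1$, we have $Y\ge c_1/2$ with probability at least $c_1/2$. Fix $s$ and sets $A_i$ for which this holds.

Let $Z_i$ be $b_i$ times the part of $Y_i$ that comes from cells with label $1$, and let $Z=\sum_iZ_i$. On these cells $f(x)=1-x_s$. So the points counted by $Z$ are matched by violating edges in direction $s$, and $\eps_f\ge Z/2$. The $Z_i$ are independent, and $\E Z=\alpha Y/2\ge8\eps$. Also
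\[
Z_i\le Y_i\le\Pr[\mathrm{Bin}(m,1/2)\ge\tau]\le e^{-m/8}\le\eps,
\]
so the variance of $Z$ is at most $\eps\,\E Z$. By Chebyshev's inequality, $Z\ge4\eps$ with probability at least $1/2$.
\end{proof}

\begin{lemma}\label{lem:indist}
The acceptance probabilities of a decision tree of depth $q\ge1$ under the two distributions differ by at most $2^{-q}+16\alpha q\ln(20q)/m$.
\end{lemma}
\begin{proof}
Fix the sets $A_i$, the index $s$, and bits $b_i$ drawn as in the no distribution. Call a leaf \emph{clean} if no two of its queries lie in one cell of a set with $b_i=1$ and differ in coordinate $s$. Over the choice of the labels, a clean leaf is reached with the same probability by the yes function and the no function. Indeed, the two functions agree outside the cells. Within each visited cell, each of them gives a single uniform answer to all queries of the leaf, independently across cells. So it suffices to bound the probability that the yes function reaches a leaf that is not clean.

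In the run on the yes function, let $D_i$ be the set of coordinates in which some two queries in a common cell of $A_i$ differ. Then $D_i\cap A_i=\emptyset$. The run is independent of $s$ and the $b_i$. So, given the run and the sets, the leaf fails to be clean with probability at most $\alpha\sum_i|D_i|/n$. It remains to prove that
\begin{equation}\label{eq:dangerous}
\Pr\Big[\sum_i|D_i|>t\Big]\le2^{-q},\qquad\text{where } t=\frac{16\,nq\ln(20q)}{m}.
\end{equation}

Call $x$ \emph{crowded} if $k\pi(x)>20q$. A fixed crowded point lies in a cell with probability at most
\[
k\pi(x)(1-\pi(x))^{k-1}\le k\pi(x)\,e^{-k\pi(x)/2}\le e^{-5q}.
\]
The tree has fewer than $2^q$ query nodes. So, except with probability $e^{-4q}$, no crowded point of the tree lies in a cell.

Fix a point $x$ and a set $D\subseteq[n]$. Given that $A_i$ contains exactly $\tau$ ones of $x$, it consists of a uniform $(3m/4)$-subset of the ones and a uniform $(m/4)$-subset of the zeros. Therefore
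\begin{equation}\label{eq:avoid}
\Pr[A_i\text{ contains exactly $\tau$ ones of $x$, and }A_i\cap D=\emptyset]\le\pi(x)\,e^{-m|D|/(4n)}.
\end{equation}

A \emph{pattern} consists of a leaf, together with a record of which of its queries lie in cells, which of these belong to the same set, and which belong to the same cell. It does not name the sets. There are at most $2^q(q+1)^{2q}\le(20q)^{2q}$ patterns. A pattern divides the queries that lie in cells into at most $q$ groups, one for each set involved. It determines the first query $x^{(\ell)}$ of group $\ell$, and also the set $D^{(\ell)}$ that equals $D_i$ if this group belongs to $A_i$.

Consider a pattern with $\sum_\ell|D^{(\ell)}|>t$ in which no $x^{(\ell)}$ is crowded. If it occurs, then there are distinct indices $i_\ell$ such that the event in \eqref{eq:avoid} holds for each triple $A_{i_\ell},x^{(\ell)},D^{(\ell)}$. The sets are independent. Summing over the indices bounds the probability of the pattern by
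\[
\prod_\ell k\pi(x^{(\ell)})\,e^{-m|D^{(\ell)}|/(4n)}\le(20q)^qe^{-mt/(4n)}=(20q)^{-3q}.
\]
A union bound over the patterns shows that the probability in \eqref{eq:dangerous} is at most $e^{-4q}+(20q)^{-q}\le2^{-q}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For the first bound, only the case $I>64\ln(1/\eps)$ remains. Repeat a given tester a constant number of times so that its error is at most $c_1/40$. Let $q$ be the resulting number of queries, padded if necessary so that $2^{-q}\le c_1/16$. By Lemma~\ref{lem:instances}, its acceptance probabilities under the two distributions differ by at least $c_1/8$. Fixing its coins and applying Lemma~\ref{lem:indist} gives $q\ln(20q)=\Omega(m/\alpha)=\Omega(Q)$. Hence $q=\Omega(Q/\log Q)$.

For the second bound, we use the truncated anti-dictators of Fischer et al.~\cite{FLNRRS02}, and check that their argument survives the promise on the influence. Let $R=\sqrt{n\ln n}$. Let $f_i(x)=1-x_i$ in the band $\big||x|-n/2\big|\le R$, and let $f_i$ be $1$ above the band and $0$ below it. The band misses at most a $2/n^2$ fraction of the points. So $\bI(f_i)\le2$, and $f_i$ is $1/4$-far.

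Suppose a one-sided tester makes $q\le\log_2n$ queries to $f_i$, and sees no points $x\prec y$ with $f_i(x)>f_i(y)$. Consider the upward closure of the queried points with answer $1$. Its indicator is monotone and consistent with all the answers. It has density at most $q2^{R-n/2}$, and hence total influence at most $1$. So the tester must accept.

Consequently, for some fixing of the coins, the tester sees a violating pair for at least $2n/3$ values of $i$. A violating pair for $f_i$ consists of comparable points in the band that differ in coordinate $i$. Such a pair serves at most $2R$ values of $i$. There are at most $2^q$ leaves, each with at most $q^2$ pairs of queries. Thus $2^qq^2\cdot2R\ge2n/3$, which gives $q=\Omega(\log n)$.
\end{proof}

\end{document}
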